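\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[utf8]{inputenc}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Bb}{\mathcal B}
\newcommand{\Ee}{\mathcal E}
\newcommand{\Hh}{\mathcal H}
\newcommand{\Mm}{\mathcal M}
\newcommand{\Nn}{\mathcal N}
\newcommand{\Rr}{\mathcal R}
\newcommand{\Ww}{\mathcal W}
\newcommand{\Xx}{\mathcal X}
\newcommand{\eps}{\varepsilon}
\newcommand{\per}{\mathrm{per}}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{A sharp converse of Shnol's theorem}
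\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H=-\Delta+V$ be a Schr\"odinger operator on $\R^d$, $d\geq1$, with a bounded potential, and let $\rho\geq1$ be nondecreasing. If $1/\rho(|x|)$ is square integrable, then, by the classical converse of Shnol's theorem, spectrally almost every energy has a generalized eigenfunction of order $O(\rho(|x|))$. We prove that this condition is necessary. If it fails, then for a generic smooth $V\geq0$ tending to zero at infinity no energy at all has such an eigenfunction, although the spectrum is $[0,\infty)$.

In particular, in every dimension there are such operators without a single generalized eigenfunction that is bounded, or even of order $O(|x|^{d/2}\sqrt{\log|x|})$.\\[2mm]
\noindent 2020 {\em Mathematics Subject Classification.} Primary 35P10; Secondary 34A55, 35J10, 35P05, 81Q10.
\end{abstract}

\maketitle

\section{Introduction}

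A theorem of Shnol from 1957 \cite{Shn57}, see also \cite{Sim81}, places an energy in the spectrum of a Schr\"odinger operator on $\R^d$ as soon as it has a polynomially bounded generalized eigenfunction. The theory of eigenfunction expansions \cite{Ber68,Sim82} supplies a converse: for every $\eps>0$, spectrally almost every energy has a generalized eigenfunction of order $O(|x|^{d/2+\eps})$. Both directions have counterparts for Dirichlet forms \cite{BLS09,BS03}. For periodic potentials much more is true, since the spectrum consists exactly of the energies with a {\em bounded} solution. Beckus and Pinchover \cite{BP20} proved an intrinsic version of one half of this property, which was conjectured in \cite{DFP14}: a generalized eigenfunction dominated by an Agmon ground state has its eigenvalue in the spectrum. Their result was extended in \cite{BD22}.

This paper concerns the other half. How small can a majorant be, if the generalized eigenfunctions below it are still to exhaust the spectrum? For constant majorants the question goes back at least to Maslov \cite{Mas64}, see also \cite[Section~C5]{Sim82}. In dimension one, boundedness is known to fail. Maslov, Molchanov and Gordon \cite{MMG93} gave an example with an unbounded potential. Bounded potentials were found by Jitomirskaya \cite{Jit91} for singular continuous spectrum, and by Avila \cite{Av15} for almost every energy of an absolutely continuous spectrum. On the other hand, on many graphs bounded solutions do describe the essential spectrum once the operator is replaced by its limits at infinity, see \cite{BE20} and references therein. We know of no earlier result showing that the exponent $d/2$ is needed. Here we determine, in every dimension, exactly which nondecreasing radial majorants suffice.

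All potentials below are real-valued and bounded, and $H_V:=-\Delta+V$ acts in $L^2(\R^d)$. A {\em generalized eigenfunction} with eigenvalue $E\in\C$ is a nonzero weak solution $u\in W^{1,2}_{\rm loc}(\R^d)$ of $H_Vu=Eu$. A {\em majorant} is a nondecreasing function $\rho:[0,\infty)\to[1,\infty)$. We denote by $\Ee_\rho(V)$ the set of all $E\in\C$ having a generalized eigenfunction with $|u(x)|\leq C\rho(|x|)$ for some $C$.

Let $\Xx$ be the set of smooth nonnegative functions on $\R^d$ that tend to zero at infinity. We give it the topology of uniform convergence of the functions together with locally uniform convergence of all derivatives. This space is completely metrizable, and $\sigma(H_V)=[0,\infty)$ for all $V\in\Xx$. Our main result reads as follows.

\begin{theorem}\label{main}
Let $d\geq1$, and let $\rho$ be a majorant such that
\begin{equation}\label{div}
\int_1^\infty \frac{s^{d-1}}{\rho(s)^2}\,ds=\infty .
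\end{equation}
Then $\{V\in\Xx:\Ee_\rho(V)=\emptyset\}$ is a dense $G_\delta$ subset of $\Xx$.
\end{theorem}

Together with the classical expansion theorem, this gives a dichotomy. A majorant either captures the spectrum of every operator, or misses all of the spectrum of a generic one.

\begin{corollary}\label{cor}
For a majorant $\rho$ the following assertions are equivalent:
\begin{itemize}
\item[(i)] $\int_{\R^d}\rho(|x|)^{-2}\,dx<\infty$.
\item[(ii)] For every bounded $V$, spectrally almost every energy lies in $\Ee_\rho(V)$.
\item[(iii)] For every bounded $V$, the closure of $\Ee_\rho(V)$ contains $\sigma(H_V)$.
\item[(iv)] For every $V\in\Xx$, the set $\Ee_\rho(V)$ is nonempty.
\end{itemize}
\end{corollary}

\begin{example}
The majorant $\rho(s)=(1+s)^{d/2}\log^\alpha(\mathrm e+s)$, $\alpha\geq0$, has these properties if and only if $\alpha>1/2$. So, for generic $V\in\Xx$, every generalized eigenfunction at every energy satisfies
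$$
\limsup_{|x|\to\infty}\frac{|u(x)|}{|x|^{d/2}\sqrt{\log|x|}}=\infty .
$$
\end{example}

\begin{example}
Let $V$ be given by Theorem~\ref{main} with $\rho=1$. If $d\leq2$ and $W=-V$, then $H_V+W$ is critical with ground state $1$, and this ground state dominates no generalized eigenfunction of $H_V$. In every dimension $H_V$ is subcritical, and its minimal Green function is bounded near infinity, so it dominates none either. Hence the criteria of \cite{BP20} have no converse, even after taking closures.
\end{example}

\begin{remark}
The proof also shows that $\Ee_\rho(V)\cap(0,\infty)=\emptyset$ for generic $V$ in the Banach space of continuous real functions vanishing at infinity. This is the space in which Simon \cite{Sim95} found generic singular continuous spectrum. We obtain no rate of decay for $V$.
\end{remark}

The idea of the proof is the following. Suppose a normalized eigenfunction has a fixed share of its mass near a point $x$, and mass $w$ near the origin. Rescaled to have size one near the origin, it exceeds the majorant once $w\ll\rho(|x|)^{-2}$. By \eqref{div}, such small portions add up to more than the total mass of a spectral measure, provided that the points $x$ have positive density. We therefore place weakly coupled resonators with positive density in an insulating medium. Then we attach a waveguide and solve an inverse spectral problem in it, so that the spectral measure breaks up into the required portions, each in exact resonance with its own resonator.

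The paper is organized as follows. Section~\ref{s-tame} contains general facts on eigenfunctions. In Section~\ref{s-guide} we build the waveguide and state the key Proposition~\ref{key}. Section~\ref{s-dec} reduces the eigenvalue problem to a scalar equation. The resonators are constructed in Section~\ref{s-res}, and the waveguide is tuned to them in Section~\ref{s-int}. The proofs are completed in Section~\ref{s-end}.

\section{Tame eigenfunctions}\label{s-tame}

From now on $\rho$ is a majorant satisfying \eqref{div}. We write $B_R$ for the ball of radius $R$ about the origin, $\|\cdot\|$ for the $L^2$-norm, and $\|\cdot\|_X$ for the norm of $L^2(X)$. Weak convergence of potentials, or of measures, means weak-$*$ convergence.

We use unique continuation from open sets, first order perturbation theory for discrete eigenvalues, and the Combes--Thomas estimate \cite{CT73}
\begin{equation}\label{CT}
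\|1_X(H_V-z)^{-1}1_Y\|\leq Ce^{-\kappa s}\qquad\text{if }\dist(X,Y)\geq s .
\end{equation}
Here $C,\kappa>0$ depend only on an upper bound for $|z|+\|V\|_\infty$ and a positive lower bound for $\dist(z,\sigma(H_V))$. Recall that \eqref{CT} is proved by conjugating the quadratic form with $\exp(\kappa(s-\dist(\cdot,X))_+)$. Hence it also holds for restrictions of the form to subspaces preserved by this weight.

\begin{definition}
A generalized eigenfunction $u$ is {\em tame} if $\|u\|_{B_1}=1$ and $|u(x)|\leq\rho(|x|)$ on $\R^d$. A potential $V$ is {\em good} on a compact set $I\subset\R$ if $H_V$ has no tame eigenfunction with eigenvalue in $I$.
\end{definition}

\begin{lemma}\label{tame}
{\rm(a)} If $E\in\C\setminus\sigma_{\rm ess}(H_V)$, then every generalized eigenfunction $u=O(\rho(|x|))$ with eigenvalue $E$ belongs to $L^2$.

{\rm(b)} Let $V_k\to V$ weakly and $E_k\to E$, and let $u_k$ be tame eigenfunctions of $H_{V_k}$ with eigenvalues $E_k$. Then a subsequence converges locally uniformly to a tame eigenfunction of $H_V$ with eigenvalue $E$. In particular, if $V$ is good on $I$, then so is $V_k$ for large $k$.
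\end{lemma}

\begin{proof}
(a) Let $U=s1_{B_1}$ with small $s>0$. By unique continuation, $1_{B_1}$ is positive definite on the $L^2$-eigenspace of $E$, so $E\notin\sigma(H_{V+U})$. By \eqref{div}, there are $R_k\to\infty$ with $\rho(R_k+2)\leq R_k^d$. Let $\theta_k$ be a standard cutoff function, equal to $1$ on $B_{R_k}$ and supported in $B_{R_k+1}$. Then
$$
\theta_ku=(H_{V+U}-E)^{-1}\big(Uu-[\Delta,\theta_k]u\big).
$$
The commutator term vanishes on $B_{R_k}$, and its norm is polynomially bounded in $R_k$ by Caccioppoli's inequality. Letting $k\to\infty$ and using \eqref{CT}, we get $u=(H_{V+U}-E)^{-1}Uu\in L^2$.

(b) The $u_k$ are bounded in $W^{2,p}_{\rm loc}$ for all $p<\infty$. So a subsequence converges locally uniformly, and the equation passes to the limit.
\end{proof}

The creation of eigenvalues in spectral gaps is a classical subject \cite{DH86}. We need the following elementary version.

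\begin{lemma}\label{defect}
Let $\|V\|_\infty\leq\eps$ and $E\in[0,\infty)\setminus\sigma(H_V)$. Then there is a compactly supported $D$ of constant sign, with $|D|\leq2\eps$, such that $E$ is a simple eigenvalue of $H_{V+D}$.
\end{lemma}

\begin{proof}
Since $E\in\sigma(-\Delta)$, the operator $\Rr=(H_V-E)^{-1}$ has norm at least $1/\eps$. Consider the pairs $(v,\mu)$, where $v$ is real, bounded and compactly supported, $\mu$ is an eigenvalue of the compact operator $v\Rr v$, and $\|v\|_\infty^2<2\eps|\mu|$. The indicator function of a large ball gives such a pair. Choose one for which $\mu$ has the least multiplicity.

Replacing $v$ by $(1+sW)v$ perturbs the operator, to first order in $s$, by the form $2\mu\int W\psi_1\psi_2$ on real eigenvectors. If $\psi_1,\psi_2$ are orthonormal, then $\psi_1\psi_2$ and $\psi_1^2-\psi_2^2$ cannot both vanish, so some $W$ splits the eigenvalue. Thus $\mu$ is simple. By the Birman--Schwinger principle we may take $D=-v^2/\mu$.
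\end{proof}

\section{Finite-gap potentials and the waveguide}\label{s-guide}

For a potential $q$ on $\R$, let $f_\pm$ be the solutions of $-f''+qf=zf$ that are square integrable at $\pm\infty$. Let $m_\pm(z)=\pm f_\pm'(0)/f_\pm(0)$ be the Weyl functions, and let $g(z,t)$ be the diagonal Green function. We recall two classical facts.

\begin{theorem}[\cite{GH03,Lev87,MO75}]\label{fg}
Let $S=[e_0,\infty)\setminus\bigcup_k(e_k^-,e_k^+)$, where $e_0<e_1^-<e_1^+<e_2^-<\cdots$ is a finite sequence.

{\rm(a)} For any $\mu_k\in[e_k^-,e_k^+]$ there are a potential $q$ with spectrum $S$ and functions $\mu_k(t)\in[e_k^-,e_k^+]$ with $\mu_k(0)=\mu_k$, such that
\begin{gather}
q(t)=e_0+\sum_k\big(e_k^-+e_k^+-2\mu_k(t)\big),\label{trace}\\
g(z,t)=\frac1{2\sqrt{e_0-z}}\prod_k\frac{\mu_k(t)-z}{\sqrt{(e_k^--z)(e_k^+-z)}},\label{green}
\end{gather}
and $2m_\mp=-1/g(\cdot,0)\pm\Pi$. Here $\Pi$ is the sum of the principal parts of $-1/g(\cdot,0)$ at those $\mu_k$ that lie in the open gaps.

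{\rm(b)} After an arbitrarily small change of the $e_k^\pm$, all these potentials are periodic.
\end{theorem}

Part (b) is obtained by moving the slits of the Marchenko--Ostrovskii comb of $S$ to commensurable positions.

Fix $E_0>0$ and $0<\eps<E_0/2$. We use coordinates $(t,y)\in\R\times\R^{d-1}$.

Suppose first that $d\geq2$. By \cite[Theorems~1.1 and~1.2]{DFG19}, which build on \cite{DFL17}, there are arbitrarily small limit-periodic functions $W$ on $\R$ such that $-\Delta_y+\sum_kW(y_k)$ has spectrum of measure zero. Add a small constant and approximate $W$ by a periodic function. This gives a potential $P_\perp$, periodic in each variable and with $|P_\perp|\leq\eps$, whose spectrum misses $E_0$ and meets $(-\infty,E_0]$ in a set of measure less than $\eps$. By Lemma~\ref{defect}, there is a compactly supported $D_\perp$ with $|D_\perp|\leq2\eps$ such that the kernel of
$$
T:=-\Delta_y+P_\perp+D_\perp-E_0
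$$
is spanned by one real normalized function $\chi$. Let $T_\perp$ be the restriction of $T$ to $\chi^\perp$, and let $\Sigma:=-\sigma(T_\perp)$. Then $\Sigma\cap[0,\infty)$ is a compact subset of $(0,\infty)$ of measure less than $\eps$. Cover it by a finite union $G$ of open intervals, with disjoint closures in $(0,\infty)$ and total length less than $\eps$. We choose $G$ so that the potentials of Theorem~\ref{fg} for $S:=[0,\infty)\setminus G$ are periodic. Define $c_S>0$ by $\dist(\Sigma,S)=4c_S$, and put
$$
\lambda:=E_0,\qquad J:=[-3a,-a],\qquad z_0:=-2a .
$$
The number $a$, with $0<3a<\min\{\eps,c_S\}$, will be fixed shortly.

If $d=1$, there is no variable $y$. We put $\chi=1$ and $T=P_\perp=D_\perp=\lambda=0$, and statements about $T_\perp$ are void. We take for $G$ an interval around $z_0:=E_0$ of length less than $\eps$, again with periodic potentials for $S:=[0,\infty)\setminus G$. For $J$ we take a compact interval in $G$ centered at $z_0$.

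In both cases, let $P$ be the periodic potential with spectrum $S$ and $\mu_k=e_k^-$. Then $|P|\leq\eps$, and both of its Weyl functions equal
$$
m_0(z)=-\sqrt{-z}\,\prod_k\sqrt{\frac{e_k^+-z}{e_k^--z}} .
$$
This function is analytic and zero-free on $\C\setminus S$. On $\R\setminus S$ we have $m_0<0$ and $m_0'>0$. For a positive measure $\beta$ on $J$ with total mass $\|\beta\|$, set
\begin{equation}\label{mbeta}
\widehat\beta(z):=\int\frac{d\beta(\mu)}{\mu-z},\qquad
m_\beta(z):=m_0(z)+\frac12\int\Big(1+\frac{m_0(z)}{m_0(\mu)}\Big)\frac{d\beta(\mu)}{\mu-z}.
\end{equation}
Note that $m_\beta-\widehat\beta$ is analytic on $\C\setminus S$. The next lemma is a finite-gap variant of Marchenko's parametrization of reflectionless potentials, cf.~\cite{HMR16}. Its point is that the potential stays small however intricate $\beta$ is.

\begin{lemma}\label{inverse}
Let $\Mm$ be the set of positive measures on $J$ of mass at most $b$, where $b>0$ is small enough. For every $\beta\in\Mm$ there is a unique potential $q_\beta$ on $(-\infty,0)$ with $m_-=m_\beta$. It satisfies $|q_\beta|\leq9\eps$, and $\beta\mapsto q_\beta$ is weakly continuous.

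If $d\geq2$ and $\beta$ has finite support, then the solution $f_-$ at $z=-5a$ satisfies
\begin{equation}\label{slow}
f_-(t)/f_-(0)\geq C_G^{-1}e^{C_G\sqrt a\,t},\qquad t\leq0,
\end{equation}
where $C_G$ depends only on $G$.
\end{lemma}

\begin{proof}
On the weakly compact set $\{|q|\leq9\eps\}$, the map $q\mapsto m_-$ is continuous with respect to locally uniform convergence on $\C\setminus\R$. It is injective by the Borg--Marchenko theorem. So it has closed range and a continuous inverse. Since $m_\beta$ depends continuously on $\beta$, it suffices to show that $m_\beta$ lies in the range when $\beta$ consists of finitely many masses $\beta_j>0$ at points $\mu_1<\mu_2<\cdots$.

With $c_j=-\beta_j/(2m_0(\mu_j))>0$ we have
$$
1-\sum_j\frac{c_j}{\mu_j-z}=\prod_j\frac{\lambda_j-z}{\mu_j-z},\qquad
\mu_1-\sum_jc_j\leq\lambda_1<\mu_1<\lambda_2<\mu_2<\cdots .
$$
If $b$ is small, then $\lambda_1\in G$ for $d=1$, and $\lambda_1\geq-4a$ for $d\geq2$. Apply Theorem~\ref{fg}(a) to $S\cup\bigcup_j[\lambda_j,\lambda_j+s]$ with small $s>0$, taking as data the $\mu_j$ and the left endpoints of the intervals of $G$. By \eqref{trace}, the resulting potentials are bounded by $9\eps$. As $s\to0$,
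$$
-\frac1{g(z,0)}\to2m_0(z)\Big(1-\sum_j\frac{c_j}{\mu_j-z}\Big),\qquad \Pi\to\widehat\beta .
$$
Hence $m_-\to m_\beta$, as required.

Let $d\geq2$ and $z=-5a$. For the approximating potentials $a\leq e_0-z\leq5a$, and all gaps lie in $[-4a,0]\cup G$. So the logarithm of the product in \eqref{green} has modulus at most $\frac12(\log5+\int_G d\mu/\mu)$. Thus $\sqrt a\,g(z,t)$ lies between two positive constants that depend only on $G$. Integrating the identity $f_-'/f_-=(\partial_tg+1)/(2g)$ gives \eqref{slow} for these potentials. The inequality passes to the limit, because the potentials converge weakly and $m_-(-5a)\to m_\beta(-5a)$.
\end{proof}

Extend $q_\beta$ by $P$ to $t>0$, and let $h_\beta:=-d^2/dt^2+q_\beta$ in $L^2(\R)$. Note that $q_0=P$.

Let $d\geq2$. The set $\Sigma':=\{\zeta\in\C:\dist(\zeta,\Sigma)\leq2c_S\}$ has positive distance from $S\cup J$, and on it $|m_0(\zeta)|$ is comparable to $(1+|\zeta|)^{1/2}$. After decreasing $b$, we get
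\begin{equation}\label{far}
|m_\beta-m_0|\leq C\|\beta\|,\qquad |m_\beta+m_0|\geq|m_0|\qquad\text{on }\Sigma' .
\end{equation}
So $h_\beta$ has no spectrum in $\Sigma'$, and $h_\beta+T_\perp$ has none in $(-2c_S,2c_S)$. Weights depending only on $t$ preserve $L^2(\R)\otimes\chi^\perp$. Therefore
\begin{equation}\label{fast}
\|1_{\{t<-s\}}(h_\beta+T_\perp-z)^{-1}1_{\{t>0\}}\|\leq Ce^{-\kappa_\perp s},\qquad z\in J,\ s>0,
\end{equation}
with $\kappa_\perp>0$ independent of $a$. We now fix $a$ so that $C_G\sqrt a\leq\kappa_\perp/2$.

For any $d$, the periodic operator
$$
L_\per:=-\Delta+P(t)+P_\perp(y)-\lambda
$$
has no spectrum in $J$. Indeed, its spectrum is $S$ if $d=1$, and lies in $S-\Sigma$ otherwise. Lemma~\ref{defect} gives $D$ with $|D|\leq4\eps$ such that $z_0$ is a simple eigenvalue of $L_\per+D$. As $D$ has a sign, this eigenvalue moves with nonzero speed when $D$ is multiplied by a factor near $1$. Hence there are $r_0>0$ with $[z_0-2r_0,z_0+2r_0]\subset J$, and a compact interval $I\subset[z_0-r_0,z_0+r_0]$ with $z_0$ in its interior, such that:
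\begin{itemize}
\item[(R)] For each $z\in I$ there is a compactly supported $D_z$, $|D_z|\leq5\eps$, such that the spectrum of $L_\per+D_z$ in $[z_0-2r_0,z_0+2r_0]$ consists of the simple eigenvalue $z$.
\end{itemize}

The following statement is the heart of the paper. It is essential that $I$ has been chosen before $V_0$ and $R$.

\begin{proposition}\label{key}
For every potential $V_0$ and every $R\geq1$ there is a potential $V$ that is good on $\lambda+I$, equals $V_0$ on $B_R$, and satisfies $|V|\leq15\eps$ outside $B_R$.
\end{proposition}

\section{Dirichlet-type decoupling}\label{s-dec}

Until Proposition~\ref{key} is proved, $V_0$ and $R$ are fixed. We put $t=x_1+R+3$ and $y=(x_2,\dots,x_d)$, so that $B_{R+1}\subset\{t>2\}$. For $u\in L^2(\R^d)$ write
$$
f_u(t):=\int u(t,y)\chi(y)\,dy,\qquad u^\perp:=u-f_u\chi .
$$
For $\beta\in\Mm$ and a potential $U$ with compact support in $\{t>1\}$, let
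$$
L(\beta,U):=h_\beta+T+U=H_V-\lambda,\qquad V=q_\beta+P_\perp+D_\perp+U .
$$
We also need the operator in which the part of the channel $\chi$ in $\{t<0\}$ is removed. It acts in $\Hh:=\{u\in L^2(\R^d):f_u=0\text{ on }(-\infty,0)\}$ and is given by
$$
K(\beta,U):=\big(h^{\rm D}\oplus(h_\beta+T_\perp)\big)+U,
$$
where $h^{\rm D}$ is $-d^2/dt^2+P$ on $(0,\infty)$ with the Dirichlet condition. Since $m_0$ is analytic near $J$, the spectrum of $K(\beta,U)$ in $J$ is discrete. The estimate \eqref{CT} holds for $K(\beta,U)$ if also $X\subset\{t\geq s\}$, because the weight then equals $1$ on $\{t\leq0\}$.

Write $K=K(\beta,U)$. Fix a smooth real function $\theta$ on $[0,\infty)$, equal to $1$ near $0$ and supported in $[0,1)$. Let $\Theta=\theta\chi$ and $\Theta_z=(-\theta''+(P-z)\theta)\chi$, both extended by zero to $t<0$. For $z\notin\sigma(K)$ put
\begin{equation}\label{M}
u_z:=\Theta-(K-z)^{-1}\Theta_z,\qquad M(\beta,U;z):=f_{u_z}'(0+)=-\int\Theta_zu_z .
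\end{equation}
The last equality is Green's formula. Differentiating it gives $M'(z)=\|u_z\|^2$ for real $z$. If $K\phi=\nu\phi$ with $\phi$ real, then Green's formula and the relation $\Theta_z=\Theta_\nu+(\nu-z)\Theta$ give
\begin{equation}\label{coupling}
f_\phi'(0+)=-\langle\Theta_\nu,\phi\rangle,\qquad\langle u_z,\phi\rangle=\frac{f_\phi'(0+)}{\nu-z}.
\end{equation}
If $\nu$ is simple and isolated and $\|\phi\|=1$, then the principal part of $M$ at $\nu$ is $f_\phi'(0+)^2/(\nu-z)$.

Now let $u\in L^2$ be an eigenfunction of $L(\beta,U)$ with eigenvalue $z\in J$. Its projection $u^+$ onto $\Hh$ agrees with $u$ on $\{t>0\}$. Moreover, $u^+-f_u(0)\Theta$ lies in the domain of $K$, and
\begin{equation}\label{right}
(K-z)\big(u^+-f_u(0)\Theta\big)=-f_u(0)\Theta_z .
\end{equation}
On $(-\infty,0)$, the function $f_u$ is a multiple of $f_-$. So if $\beta$ has finite support, $f_u(0)=1$ and $z\notin\sigma(K)$, then $z$ is not a pole of $m_\beta$, and
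\begin{equation}\label{secular}
u^+=u_z,\qquad m_\beta(z)+M(\beta,U;z)=0 .
\end{equation}

\begin{lemma}\label{core}
There is a potential $U_0$, vanishing outside $B_{R+1}$, such that $P+P_\perp+D_\perp+U_0=V_0$ on $B_R$, $|U_0|\leq\eps$ outside $B_R$, and $f_u(0)\neq0$ for every $L^2$-eigenfunction $u$ of $L(0,U_0)$ with eigenvalue in $I$.
\end{lemma}

\begin{proof}
Start with the $U_0$ that vanishes outside $B_R$, and write $L=L(0,U_0)$. The spectrum of $L$ in $J$ is discrete. We make finitely many arbitrarily small perturbations supported in the shell $B_{R+1}\setminus B_R$, so only the finitely many eigenvalues that start in $I$ need to be followed. No eigenfunction vanishes on the shell. Hence multiple eigenvalues can be split as in Lemma~\ref{defect}, and we may assume that all are simple.

Suppose that $Lu=zu$ with $u$ real and normalized, and $f_u(0)=0$. The functional $\ell:\psi\mapsto f_\psi(0)$ lies in $W^{-1,2}$ and annihilates $u$. So there is $v\in W^{1,2}$ with $(L-z)v=\ell$ and $v\perp u$. The derivative of $f_u(0)$ in the direction of a perturbation $W$ is $-\int Wuv$.

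If $uv$ vanished on the shell, then $v=0$ on $\{t>0\}$ by unique continuation. Then $f_v$ would vanish for $t\geq0$, and $(h_0-z)f_v$ would be the Dirac mass at $0$. Thus $z$ would be a Dirichlet eigenvalue on $(-\infty,0)$, although $m_0$ has no pole in $J$. So a small perturbation achieves $f_u(0)\neq0$. This condition is stable, and we treat the eigenvalues one after the other.
\end{proof}

Fix this $U_0$, and let $z_1,\dots,z_p$ be the eigenvalues of $L(0,U_0)$ in $I$. If there are none, Proposition~\ref{key} follows from Lemma~\ref{tame}(a). So let $p\geq1$.

No $z_i$ is an eigenvalue of $K(0,U_0)$. Indeed, a corresponding eigenfunction $\phi$ would satisfy $f_\phi'(0+)=0$, by \eqref{right} and \eqref{coupling}. It would then be an eigenfunction of $L(0,U_0)$ with $f_\phi(0)=0$.

Fix $0<r<\min\{1,r_0/5\}$ such that the closed discs $|z-z_i|\leq5r$ are disjoint and do not meet $\sigma(K(0,U_0))$. Put
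$$
\Ww(s):=\bigcup_i(z_i-s,z_i+s),\qquad\Phi_0:=m_0+M(0,U_0;\cdot).
$$
Then $\Phi_0(z_i)=0$ by \eqref{secular}, and $\Phi_0'>0$ on $\Ww(5r)$.

\begin{lemma}\label{lip}
If $\|\beta\|$ is small and $|z-z_i|\leq5r$, then $z\notin\sigma(K(\beta,U_0))$ and
$$
|M(\beta,U_0;z)-M(0,U_0;z)|\leq C\|\beta\| .
$$
\end{lemma}

\begin{proof}
Let $\Rr_\beta$ be the compression of $(K(\beta,0)-z)^{-1}$ to $L^2(\{t>0\})$. On the channel $\chi$ it does not depend on $\beta$. In a spectral representation of $T_\perp$, the difference $\Rr_\beta-\Rr_0$ acts at the spectral value $\tau$ by the kernel
$$
\Big(\frac1{2m_0(\zeta)}-\frac1{m_0(\zeta)+m_\beta(\zeta)}\Big)f_+(t)f_+(t'),\qquad\zeta=z-\tau\in\Sigma' .
$$
Here $f_+$ is the solution for $P$ at $\zeta$ with $f_+(0)=1$. Its norm in $L^2(0,\infty)$ is bounded on $\Sigma'$. So $\|\Rr_\beta-\Rr_0\|\leq C\|\beta\|$ by \eqref{far}.

Now $z\notin\sigma(K(\beta,U_0))$ if and only if $1+U_0\Rr_\beta$ is invertible, and then the compression of the resolvent is $\Rr_\beta(1+U_0\Rr_\beta)^{-1}$. Both claims follow, since $\Theta_z$ is supported in $\{t\geq0\}$.
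\end{proof}

\section{A hierarchy of resonators}\label{s-res}

In this section we add to $K(\beta,U_0)$ about $2^j$ localized states at distance about $2^{j/d}$ from the origin, for many $j$. Their energies are arranged so that states with close energies are far apart, a device familiar from \cite{Poe83}.

We use a standard quasimode argument. Let each of $H,H'$ be a Schr\"odinger operator, an operator $K(\beta,U)$, or a finite direct sum of these, with uniformly bounded potentials. Suppose an open set $X$ is identified with a part of the underlying space of each, and the two operators agree on $X$. If $K(\beta,U)$ occurs, we require $X\supset\{t<4\}$. Let $X^\circ$ be the set of points of $X$ at distance more than $3$ from its boundary.

\begin{lemma}\label{glue}
Let $2r\leq s\leq4r$ and $0<\delta\leq r$. Assume that $H$ and $H'$ have discrete spectrum in $\Ww(s)$, and that all the corresponding normalized eigenfunctions have norm at most $\xi$ outside $X^\circ$. Assume that these eigenvalues of $H'$ are simple, $\delta$-separated, and lie in $\Ww(r/2)$.

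If $\xi/\delta$ is small enough, then the eigenvalues of $H$ in $\Ww(s-\delta)$ are simple and in bijection with them. Corresponding eigenvalues differ by at most $C\xi$. With suitable signs, the real normalized eigenfunctions differ by at most $C\xi/\delta$ in $L^2(X)$.
\end{lemma}

\begin{proof}
Let $\theta_X$ be a cutoff function supported in $X$, with bounded derivatives, which passes from $0$ to $1$ at distances between $1$ and $2$ from the boundary. Let $H\psi=z\psi$, with $\psi$ real, $\|\psi\|=1$ and $z\in\Ww(s-\delta)$. Caccioppoli's inequality gives $\|(H'-z)\theta_X\psi\|\leq C\xi$. So $z$ is within $C\xi$ of an eigenvalue of $H'$, and the rest of $\sigma(H')$ is at distance at least $\delta/2$ from $z$. By the spectral theorem, $\theta_X\psi$ is within $C\xi/\delta$ of a corresponding normalized eigenfunction. Two orthogonal $\psi$ cannot lead to the same eigenvalue of $H'$. Cutting off the eigenfunctions of $H'$ shows that each of its eigenvalues is reached.
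\end{proof}

\begin{proposition}\label{bank}
Let $0<\eta<\min\{r,\eps\}/100$ and $\eta_j:=10^{1-j}\eta$. There are constants $C_1,c_1>0$, $j_*\geq1$, and potentials $Y_j$, $j\geq j_*$, with $|Y_j|\leq6\eps$ and with disjoint compact supports in $\{t>c_12^{j/d}\}\setminus B_{R+1}$, that have the following property.

Let $\Gamma$ be a nonempty finite set of integers $j\geq j_*$, let $U=U_0+\sum_{j\in\Gamma}Y_j$, and let $\beta$ be as in Lemma~\ref{lip}. Then the spectrum of $K(\beta,U)$ in $\Ww(2r)$ consists of simple eigenvalues $\nu_n$, labelled by
$$
n=(i,\omega),\qquad1\leq i\leq p,\quad\omega\in\{\pm1\}^j,\quad|n|:=j\in\Gamma .
$$
They lie in disjoint closed intervals that do not depend on $\beta$. Moreover, if $\phi_n$ are the real normalized eigenfunctions, then:
\begin{itemize}
\item[(a)] $\eta/2\leq\omega_1(\nu_n-z_i)\leq2\eta$, and $\delta_n:=\min_{m\neq n}|\nu_m-\nu_n|\geq\eta_{j+1}/2$.
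\item[(b)] $\|\phi_n\|_{\{t<R+4\}}\leq C_1\exp(-c_12^{j/d})$.
\item[(c)] $\|\phi_n\|_{Q_n}\geq1/2$ for a ball $Q_n\subset\{t>0\}\cap B_{C_12^{j/d}}$ of radius at most $C_1$.
\end{itemize}
\end{proposition}

\begin{proof}
{\em Step 1: blocks in the periodic medium.} We construct potentials $Z_j$, $j\geq0$, supported in boxes $X_j$. The spectrum of $L_\per+Z_j$ in a set $\Ww(s_j)$, $s_j>3r$, will consist of simple eigenvalues $\nu^0_{i,\omega}$, $\omega\in\{\pm1\}^j$.

Let $Z_0$ be a sum of widely separated translates of $D_{z_1},\dots,D_{z_p}$ by periods of $L_\per$. By (R), \eqref{CT} and Lemma~\ref{glue}, we may take $s_0=4r-\eta$ and achieve $|\nu^0_{i,\emptyset}-z_i|\leq\eta/100$. Each of the $p$ normalized eigenfunctions has norm at least $0.9$ on some ball. Let $X_0$ contain these balls and the support of $Z_0$.

Let $N$ be a large constant. Given $Z_j$, enlarge $X_j$ by $N(j+1)$ on every side to an open box $\widetilde X_j$. Take the coordinate directions cyclically. Let $\tau_j$ be the shortest period in the current direction for which $\widetilde X_j$ and $\widetilde X_j+\tau_j$ have disjoint closures, and let $X_{j+1}$ be the convex hull of these closures. Put
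$$
Z_{j+1}:=\big(Z_j+\eta_{j+1}1_{\widetilde X_j}\big)+\big(Z_j-\eta_{j+1}1_{\widetilde X_j}\big)(\cdot-\tau_j).
$$
On $X=\widetilde X_j\cup(\widetilde X_j+\tau_j)$, the operator $H=L_\per+Z_{j+1}$ agrees with
$$
H'=(L_\per+Z_j+\eta_{j+1})\oplus\big(L_\per+Z_j(\cdot-\tau_j)-\eta_{j+1}\big).
$$
Removing the two copies of $Z_j$ from $H$ or $H'$ leaves an operator with no spectrum in $\Ww(5r-\eta)$. So by \eqref{CT} we may use Lemma~\ref{glue} with $\xi=Ce^{-\kappa N(j+1)}$, $\delta=\eta_{j+1}$ and $s=s_j-\eta_{j+1}$. Choose $N$ so large that $C\xi/\delta\leq10^{-j-2}$ for all $j$. We obtain $s_{j+1}=s_j-2\eta_{j+1}$ and
$$
|\nu^0_{i,(\omega,\pm1)}-\nu^0_{i,\omega}\mp\eta_{j+1}|\leq\eta_{j+1}/100 .
$$
Consequently, if $\omega$ has length $k$ and $\omega'$ is a proper extension of $\omega$, then
\begin{equation}\label{tree}
0.8\,\eta_{k+1}\leq\omega'_{k+1}\big(\nu^0_{i,\omega'}-\nu^0_{i,\omega}\big)\leq1.2\,\eta_{k+1}.
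\end{equation}
In particular the eigenvalues of level $j\geq1$ are $\eta_j$-separated, which gives the separation needed at the next step. Also, two distinct labels of lengths $k\leq k'$ have eigenvalues at least $0.8\,\eta_{k+1}$ apart.

The errors in the eigenfunctions add up to less than $0.1$. So each eigenfunction has norm at least $0.8$ on a translate of one of the initial balls, contained in $X_j$. In $d$ consecutive steps each side of the box is doubled once and increased by $O(j+1)$. Hence $\operatorname{diam}X_j\leq C\ell_j$, where $\ell_j:=2^{j/d}$.

{\em Step 2: inserting the blocks.} Translate $Z_j$ by a period so that its box comes within a bounded distance of the point $N'\ell_j(1,\dots,1)$. Call the result $Y_j$, and let $O_j$ be the $\ell_j$-neighborhood of the translated box. Choose first $N'$ and then $j_*$ large. Then for $j\geq j_*$ the function $D_\perp$ vanishes on $O_j$, and there are $t_j\geq\ell_j+2R+10$ with
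$$
O_j\subset\{t_j+1<t<t_{j+1}-\ell_{j+1}\}.
$$
We add the $Y_j$, $j\in\Gamma$, in increasing order. Let $U'$ be $U_0$ plus the blocks preceding $Y_j$. The operators
$$
H=K(\beta,U'+Y_j),\qquad H'=K(\beta,U')\oplus(L_\per+Y_j)
$$
agree on $X=\{t<t_j\}\cup O_j$. For both, the complement of $X^\circ$ has distance at least $\ell_j/2$ from the blocks. For the operators $K$ it also lies in $\{t\geq\ell_j/2\}$. Neither $K(\beta,U_0)$ nor $L_\per$ has spectrum in $\Ww(5r)$. So by \eqref{CT} we may use Lemma~\ref{glue} with $\xi=Ce^{-\kappa\ell_j/2}$ and $\delta=\eta_{j+1}/2$, starting from $s=3r$.

From its insertion on, an eigenpair of level $j$ changes in total by at most
$$
\sum_{k\geq j}C\eta_{k+1}^{-1}e^{-\kappa\ell_k/2}\leq C_1e^{-c_1\ell_j}\leq\eta_{j+1}/100,
$$
if $j_*$ is large. Together with \eqref{tree}, this maintains the required separation at every step, and yields the fixed intervals and (a)--(c). The parameter $s$ decreases in total by less than $\eta$.
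\end{proof}

\section{Interpolation argument}\label{s-int}

We keep the notation of Proposition~\ref{bank}. Let $\Bb$ be the set of positive measures on $\overline{\Ww(2\eta)}$ of mass at most $\eta^{3/2}$. For small $\eta$, Lemma~\ref{lip} applies to all $\beta\in\Bb$. Let $\beta_i$ be the part of $\beta$ near $z_i$, let $\Nn_i$ be the set of labels with first entry $i$, and put $\gamma_n:=f_{\phi_n}'(0+)^2$. Then
\begin{equation}\label{Phi}
\Phi(z):=m_\beta(z)+M(\beta,U;z)=A_i(z)+\widehat\beta_i(z)+\sum_{n\in\Nn_i}\frac{\gamma_n}{\nu_n-z},
\end{equation}
where $A_i$ is analytic for $|z-z_i|<2r$ and real for real $z$.

\begin{lemma}\label{apriori}
There are $c_0,C_0>0$ such that the following holds for all $\beta\in\Bb$, provided that $\eta$ is small and $\min\Gamma$ is large in terms of $\eta$.
\begin{itemize}
\item[(a)] $|A_i(z_i)|\leq C_0\eta^{3/2}$, and $c_0\leq A_i'\leq C_0$ on $[z_i-r/2,z_i+r/2]$.
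\item[(b)] $\sum_n\gamma_n/\delta_n^2\leq c_0/100$.
\item[(c)] If $L(\beta,U)$ has a tame eigenfunction with eigenvalue $z\in I$, then $z\in\Ww(r/2)$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{coupling} and Proposition~\ref{bank}(b), $\sqrt{\gamma_n}\leq CC_1\exp(-c_12^{|n|/d})$. In contrast, $1/\delta_n$ and the number of labels of a given level grow at most exponentially in the level. So the sum in (b) tends to zero as $\min\Gamma\to\infty$.

On the circle $|z-z_i|=r$ the resolvent of $K(\beta,U)$ has norm at most $2/r$. By \eqref{CT}, the norm of $(U-U_0)(K(\beta,U_0)-z)^{-1}\Theta_z$ tends to zero as $\min\Gamma\to\infty$. The resolvent identity, Lemma~\ref{lip} and \eqref{mbeta} now give $|A_i-\Phi_0|\leq C\eta^{3/2}+o(1)$ on the circle, uniformly in $\beta$, with $C$ independent of $\eta$. Cauchy's estimates yield (a).

As $\|\beta\|\to0$ and the support of $U-U_0$ recedes to infinity, the potential of $L(\beta,U)$ tends weakly to that of $L(0,U_0)$. By Lemma~\ref{tame}(a), the latter operator has no tame eigenfunction with eigenvalue in $I\setminus\Ww(r/2)$. So (c) follows from Lemma~\ref{tame}(b).
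\end{proof}

Fix such an $\eta$, with also $C_0\sqrt\eta\leq c_0/4$ and $6pC_0\sqrt\eta\leq1$. This fixes $C_1$ and $c_1$. Let $\vartheta\in(0,1)$ be a last small parameter. From now on, constants do not depend on $\vartheta$, $\Gamma$ or $\beta$.

Put $\rho_j:=\rho(C_12^{j/d})$. By \eqref{div} and monotonicity, $\sum_j2^j\rho_j^{-2}=\infty$. The terms with $\rho_j>2^j$ have a finite sum. So there is a finite set $\Gamma$, with $\min\Gamma$ as large as we wish, such that
$$
\rho_j\leq2^j\quad(j\in\Gamma),\qquad\Lambda:=\sum_{j\in\Gamma}2^{j-1}\rho_j^{-2}\geq\vartheta^{-2}.
$$
Let $\vartheta_n:=\vartheta/\rho_{|n|}$, so that $\vartheta_n\geq\vartheta2^{-|n|}$. We take $\min\Gamma$ so large that Lemma~\ref{apriori} applies and
\begin{equation}\label{small}
\sqrt{\gamma_n}/\delta_n\leq\vartheta_n,\qquad\|\phi_n\|_{B_1}\leq\vartheta_n\qquad\text{for all $n$ and all }\beta\in\Bb .
\end{equation}

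We want the regular part of $\Phi$ to vanish at every $\nu_n$. This means $\widehat\beta_i(\nu_n)=-\alpha_n$, where
$$
\alpha_n:=A_i(\nu_n)+\sum_{m\neq n}\frac{\gamma_m}{\nu_m-\nu_n}.
$$
Here and in the rest of the section, labels range over $\Nn_i$. The last sum has modulus at most $c_0\eta/25$, because $\delta_m\leq4\eta$. So Lemma~\ref{apriori}(a) and Proposition~\ref{bank}(a) give $0<\omega_1\alpha_n\leq3C_0\eta$ for $n=(i,\omega)$. Furthermore, $\alpha_n$ increases with $\nu_n$, since
\begin{align*}
\frac{\alpha_n-\alpha_{n'}}{\nu_n-\nu_{n'}}
&=\frac{A_i(\nu_n)-A_i(\nu_{n'})}{\nu_n-\nu_{n'}}+\sum_{m\neq n,n'}\frac{\gamma_m}{(\nu_m-\nu_n)(\nu_m-\nu_{n'})}-\frac{\gamma_n+\gamma_{n'}}{(\nu_n-\nu_{n'})^2}\\
&\geq c_0-\sum_m\gamma_m/\delta_m^2>0 .
\end{align*}
For $n=(i,\omega)$ with $\omega_1=\pm1$, let $w_n:=\pi_i^\pm\rho_{|n|}^{-2}/\Lambda$. Here $\pi_i^\pm>0$ are determined by $\pi_i^++\pi_i^-=1$ and $\sum_nw_n\alpha_n=0$. Thus
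\begin{equation}\label{weights}
0<w_n\leq\vartheta_n^2,\qquad\sum_nw_n=1,\qquad\sum_nw_n\alpha_n=0 .
\end{equation}
We solve the interpolation problem by the barycentric formula. Since $\nu_n$, $\alpha_n$ and $w_n$ depend on $\beta$, this is a fixed point problem.

\begin{lemma}\label{fixed}
There is a finitely supported $\beta\in\Bb$ such that, for every $i$,
\begin{equation}\label{bary}
\widehat\beta_i(z)=-\frac1{F_i(z)}\sum_n\frac{w_n\alpha_n}{\nu_n-z},\qquad\text{where }F_i(z):=\sum_n\frac{w_n}{\nu_n-z}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\beta\in\Bb$. The right-hand side of \eqref{bary} is rational, regular at the $\nu_n$, and zero at infinity by \eqref{weights}. The function $F_i$ has exactly one zero $\mu$ between any two consecutive $\nu_n$, and no others, and $F_i'(\mu)>0$. Choose $\alpha$ between the two corresponding values $\alpha_n$. By monotonicity,
$$
\sum_n\frac{w_n\alpha_n}{\nu_n-\mu}=\sum_n\frac{w_n(\alpha_n-\alpha)}{\nu_n-\mu}>0 .
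$$
So the right-hand side of \eqref{bary} equals $\widehat{\beta_i^*}$ for a positive measure $\beta_i^*$ on these zeros. Expanding at infinity gives
$$
\|\beta_i^*\|=\sum_nw_n\alpha_n(\nu_n-z_i)\leq6C_0\eta^2 .
$$
Hence $\beta^*:=\sum_i\beta_i^*$ belongs to $\Bb$.

The map $\beta\mapsto\beta^*$ is weakly continuous. Indeed, by Lemma~\ref{inverse} and Rellich's theorem, $K(\beta,U)$ is continuous in $\beta$ in the strong resolvent sense. Under such convergence each point of the limiting spectrum is a limit of spectral points. As the $\nu_n$ are confined to fixed disjoint intervals, they are continuous. Also $m_\beta(z)$ and $M(\beta,U;z)$ are continuous in $\beta$ for nonreal $z$. So $\gamma_n$ and $A_i$ are continuous by Cauchy's formula, and then so are $\alpha_n$ and $w_n$.

The set $\Bb$ is convex and weakly compact. The Schauder--Tychonoff theorem provides a fixed point.
\end{proof}

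\begin{proposition}\label{tuned}
Let $\vartheta$ be small enough, and let $\beta$ be given by Lemma~\ref{fixed}. Suppose that $L=L(\beta,U)$ has a tame eigenfunction with eigenvalue $z\in I$. Then $z=\nu_n$ for some $n$ with $\gamma_n=0$. Moreover, $\ker(L-z)$ has a real orthonormal basis $\phi_n,v_n$ such that $f_{v_n}(0)\neq0$ and no multiple of $\phi_n\pm v_n$ is tame.
\end{proposition}

\begin{proof}
We begin with an observation. Suppose that on $\{t>0\}$ a function $u$ is a nonzero multiple of
\begin{equation}\label{peak}
\phi_n+\psi,\qquad\text{where }\|\psi\|_{\{t>0\}}\leq C\vartheta_n .
\end{equation}
Then \eqref{small} and Proposition~\ref{bank}(c) give
$$
\frac{\|u\|_{Q_n}}{\|u\|_{B_1}}\geq\frac{1/2-C\vartheta}{(1+C)\vartheta}\,\rho_{|n|}.
$$
For tame $u$ the left-hand side is at most $|Q_n|^{1/2}\rho_{|n|}$. So $u$ is not tame if $\vartheta$ is small.

Next, substitute \eqref{bary} and the definition of $\alpha_n$ into \eqref{Phi}. This gives the identity
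\begin{equation}\label{identity}
F_i(z)\Phi(z)=-\sum_mw_m\frac{A_i(z)-A_i(\nu_m)}{z-\nu_m}+\sum_m\Big(\frac{w_m\gamma_m}{(\nu_m-z)^2}-\frac{b_m\gamma_m}{\nu_m-z}\Big),
\end{equation}
where $b_m=\sum_{n\neq m}w_n/(\nu_m-\nu_n)$ satisfies $|b_m|\leq1/\delta_m$.

Let $z$ be real with $|z-z_i|<r/2$, and let $\nu_n$ be a nearest eigenvalue of $K(\beta,U)$. Then $|z-\nu_m|\geq\delta_m/2$ for $m\neq n$. Assume that $z$ is neither $\nu_n$ nor an atom of $\beta$. Put $k=\langle u_z,\phi_n\rangle$, so that $k^2=\gamma_n/(\nu_n-z)^2$ by \eqref{coupling}. The first sum in \eqref{identity} is at least $c_0$. The terms $m\neq n$ of the second contribute at most $6\sum_m\gamma_m/\delta_m^2\leq c_0/2$. By \eqref{small} and \eqref{weights},
\begin{equation}\label{ineq}
F_i(z)\Phi(z)\leq-c_0/2+(\vartheta_nk)^2+\vartheta_n|k| .
\end{equation}
Apart from the $\nu_m$, $m\in\Nn_i$, the spectrum of $K(\beta,U)$ is at distance at least $r$ from $z$. So \eqref{M} and \eqref{coupling} also give
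\begin{equation}\label{rest}
\|u_z-k\phi_n\|^2\leq4\sum_m\gamma_m/\delta_m^2+\big(\|\Theta\|+\|\Theta_z\|/r\big)^2\leq C .
\end{equation}

Now let $u$ be a tame eigenfunction of $L$ with eigenvalue $z\in I$. Since $\beta$ has finite support, $m_\beta$ is meromorphic off $S$, and so $\sigma_{\rm ess}(L)\cap J=\emptyset$. Hence $u\in L^2$ by Lemma~\ref{tame}(a). By Lemma~\ref{apriori}(c), $|z-z_i|<r/2$ for some $i$. Choose $n$ as above.

If $f_u(0)=0$, then $u^+$ is a multiple of $\phi_n$ by \eqref{right}, which contradicts the observation. So we may rescale $u$ to have $f_u(0)=1$. Then $z$ is not an atom of $\beta$. If $z\neq\nu_n$, then $u^+=u_z$ and $\Phi(z)=0$ by \eqref{secular}. Thus \eqref{ineq} gives $|k|\geq c/\vartheta_n$. By \eqref{rest}, $u/k$ is of the form \eqref{peak}, again a contradiction.

Hence $z=\nu_n$. Pairing \eqref{right} with $\phi_n$ and using \eqref{coupling} gives $\gamma_n=0$. So $\phi_n$ is an eigenfunction of $L$. By \eqref{right} and unique continuation, every $\psi\in\ker(L-z)$ with $f_\psi(0)=0$ is a multiple of $\phi_n$. Thus the kernel is spanned by $\phi_n$ and $v:=u-\langle u,\phi_n\rangle\phi_n$.

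Since $\gamma_n=0$, the functions $u_{z'}$ are orthogonal to $\phi_n$ and converge as $z'\to z$. Their limit and $v^+$ solve the same equation \eqref{right}, and both are orthogonal to $\phi_n$, so they are equal. In particular $v$ is real, and $\|v^+\|\leq C$ by \eqref{rest}. Also
$$
\|v\|^2=\int_{-\infty}^0f_v^2\,dt+\|v^+\|^2=m_\beta'(z)+M'(z)=\Phi'(z).
$$
The right-hand side of \eqref{identity} is bounded near $\nu_n$, so $\Phi(\nu_n)=0$. Passing to the limit in \eqref{ineq}, where now $k=0$, we get $w_n\Phi'(\nu_n)\geq c_0/2$. Therefore $v_n:=v/\|v\|$ satisfies $\|v_n\|_{\{t>0\}}\leq C\vartheta_n$, and $\phi_n\pm v_n$ are of the form \eqref{peak}.
\end{proof}

\section{The sharp converse}\label{s-end}

It remains to remove the exceptional eigenvalues left by Proposition~\ref{tuned}. They come from resonators that happen to be decoupled from the waveguide.

\begin{proof}[Proof of Proposition~\ref{key}]
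Let $L$ be as in Proposition~\ref{tuned}. The potential of $L+\lambda$ equals $V_0$ on $B_R$ and is bounded by $14\eps$ elsewhere. Let $\Nn'$ be the finite set of labels $n$ for which $\nu_n\in I$ has a tame eigenfunction. If $\Nn'$ is empty, we are done. This is the case for $d=1$, where $\gamma_n=\phi_n'(0+)^2\neq0$. So let $d\geq2$.

We claim that for $n\in\Nn'$ there is no relation
\begin{equation}\label{relation}
\phi_nv_n=\sum_{m\in\Nn'}c_m(\phi_m^2-v_m^2)\qquad\text{on }\{t<0\}.
\end{equation}
An $L^2$-eigenfunction $u$ of $L$ with eigenvalue $z\in J$ satisfies $(h_\beta+T_\perp-z)u^\perp=-(Uu)^\perp$. By \eqref{fast}, $\|u^\perp\|_{\{t<-s\}}=O(e^{-\kappa_\perp s})$. Since $f_{\phi_m}=0$ for $t<0$, integrating \eqref{relation} over $\{t<-s\}$ gives
\begin{equation}\label{tails}
\sum_mc_m\int_{-\infty}^{-s}f_{v_m}^2\,dt=O(e^{-2\kappa_\perp s}),\qquad s\to\infty .
\end{equation}

Let $f,\widetilde f$ be nonzero real solutions for $q_\beta$ at energies $z<\widetilde z<0$, both square integrable at $-\infty$. These energies lie below the essential spectrum, so we may assume $f,\widetilde f>0$ near $-\infty$. There, the Wronskian identity and Harnack's inequality give
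$$
\big(\log(f/\widetilde f)\big)'(t)=\frac{\widetilde z-z}{f(t)\widetilde f(t)}\int_{-\infty}^tf\widetilde f\geq c>0 .
$$
So $f=o(\widetilde f)$ at $-\infty$. Hence, if some $c_m\neq0$, then among these terms the one with the largest $\nu_m$ dominates the left-hand side of \eqref{tails}. Comparing with $z=-5a$ and using \eqref{slow}, we also get $|f_{v_m}(t)|\geq e^{\kappa_\perp t/2}$ near $-\infty$. This contradicts \eqref{tails}. So all $c_m$ vanish and $\phi_nv_n=0$ on $\{t<0\}$, which contradicts unique continuation. The claim follows.

A real vector space is not a finite union of proper subspaces. So, by the claim, there is a potential $W$ supported in $\{t\leq0\}$ with
$$
\int W(\phi_n^2-v_n^2)=0,\qquad\int W\phi_nv_n\neq0\qquad\text{for all }n\in\Nn' .
$$
For small $s\neq0$, each $\nu_n$, $n\in\Nn'$, splits into two simple eigenvalues of $L+sW$. As $s\to0$, their normalized eigenfunctions tend to $(\phi_n\pm v_n)/\sqrt2$, up to constant factors.

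Suppose that $L+sW$ had tame eigenfunctions with eigenvalues in $I$ along a sequence $s\downarrow0$. By Lemma~\ref{tame}, they belong to $L^2$ for small $s$, and a subsequence converges locally to a tame eigenfunction of $L$. Its eigenvalue is some $\nu_n$ with $n\in\Nn'$, so it is a multiple of $\phi_n\pm v_n$. This contradicts Proposition~\ref{tuned}. Hence, for small $s>0$, the potential of $L+sW+\lambda$ has all the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $I_*$ be a compact interval in $(0,\infty)$, or let $I_*=\{0\}$. By Lemma~\ref{tame}(b), the potentials that are good on $I_*$ form an open subset of $\Xx$. To see that it is dense, take $V_0\in\Xx$, a small $\eps>0$, and any $R\geq1$ such that $V_0\leq\eps$ outside $B_R$. We first find a potential $V$, good on $I_*$, with
\begin{equation}\label{goal}
V=V_0\ \text{ on }B_{R+1},\qquad0\leq V\leq31\eps\ \text{ outside }B_R .
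\end{equation}

If $I_*=\{0\}$, put $V=\eps$ outside $B_{R+1}$. Then $0\notin\sigma(H_V)$, and Lemma~\ref{tame}(a) applies.

Otherwise, assume $17\eps<\min I_*$. For $E\in I_*$, carry out the construction of Section~\ref{s-guide} with $E_0=E-15\eps$. The constant $E-\lambda-z_0$ lies in $[15\eps,16\eps]$. Subtract it from a given potential, apply Proposition~\ref{key}, and add it back. This shows that $E$ has a compact neighborhood $I_E$ with the following property: every potential can be made good on $I_E$ by changing it, outside any prescribed ball, to a function with values in $[0,31\eps]$. Cover $I_*$ by finitely many $I_E$ and treat them in turn, starting from $V_0$ and $B_{R+1}$. By Lemma~\ref{tame}(b), each step preserves what the earlier ones achieved, provided that its ball is large enough. This gives \eqref{goal}.

Now $V$ is a weak limit of compactly supported $V_k\in\Xx$ that equal $V_0$ on $B_R$ and are at most $31\eps$ elsewhere. For large $k$ they are good on $I_*$, and $\|V_k-V_0\|_\infty\leq31\eps$. As $\eps$ can be taken arbitrarily small and $R$ arbitrarily large, density follows.

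Apply this to the majorants $N\rho$ and the sets $[1/N,N]$ and $\{0\}$, for $N\in\mathbb N$. By Baire's theorem, the resulting open sets intersect in a dense $G_\delta$. By unique continuation, every generalized eigenfunction of order $O(\rho(|x|))$ has a multiple that is tame for $N\rho$ when $N$ is large. Energies outside $[0,\infty)$ are excluded by Lemma~\ref{tame}(a). So the intersection is exactly $\{V\in\Xx:\Ee_\rho(V)=\emptyset\}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Here $\rho$ is an arbitrary majorant. The implications (ii)$\Rightarrow$(iii)$\Rightarrow$(iv) are clear, and (iv)$\Rightarrow$(i) follows from Theorem~\ref{main}.

The implication (i)$\Rightarrow$(ii) is classical, and we recall the argument. The weight $w(x)=1/\rho((|x|-1)_+)$ is square integrable. By the Gaussian bound for the heat kernel, $we^{-H_V}$ is a Hilbert--Schmidt operator. Under this condition the expansion theorem \cite{PSW89}, see also \cite[Section~C5]{Sim82}, gives for spectrally almost every energy a generalized eigenfunction $u$ with $wu\in L^2$. The local boundedness estimate for solutions then yields
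$$
|u(x)|\leq C\|u\|_{x+B_1}\leq C\|wu\|\,\rho(|x|). \qedhere
$$
\end{proof}

\end{document}
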